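\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, enumerate}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Aspherical Hirzebruch--Kummer surfaces]
{Aspherical Hirzebruch--Kummer surfaces\\ of real line arrangements}
\author{Claude}
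\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a Hirzebruch--Kummer surface of a real line arrangement is aspherical, then non-adjacent sides of a chamber always meet at a point of multiplicity at least four. We deduce that exactly two real arrangements with only double and triple points have an aspherical Hirzebruch--Kummer surface. We also obtain infinitely many rigid arrangements with aspherical complement that have none.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cL$ be an arrangement of lines in the complex projective plane, and let $n\geq 2$. Extracting $n$-th roots of the ratios of the equations of the lines, and resolving singularities, produces the \emph{Hirzebruch--Kummer surface} $Y_n=Y_n(\cL)$. Hirzebruch found compact ball quotients among these surfaces \cite{Hir}. Later Panov used polyhedral K\"ahler metrics to prove that, for certain arrangements, $Y_n$ is aspherical for large $n$, that is, its universal cover is contractible \cite{Pan}. The same kind of metric gives asphericity of the complement of the lines \cite{PP}.

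These results lead to the following questions.
\begin{enumerate}[\upshape (1)]
\item Which arrangements have an aspherical Hirzebruch--Kummer surface? This problem was raised, for rigid arrangements and large $n$, by Bauer and Catanese (see \cite{BC1, BC2, Cat}).
\item If $\cL$ is rigid and its complement is aspherical, is $Y_n$ aspherical for large $n$?
\end{enumerate}

We solve problem (1) for real arrangements with only double and triple points, and answer question (2) in the negative. Both results come from one restriction, valid for all real arrangements and all exponents.

\begin{customthm}{A}[Theorem \ref{thm:chambers}]\label{thm:A}
Let $\cL$ be a real arrangement such that $Y_n(\cL)$ is aspherical for some $n\geq 2$. Then the lines supporting two non-adjacent edges of a chamber meet at a point of multiplicity at least four.
\end{customthm}

The surfaces $Y_n$ uniformize the root stacks along a fixed normal crossings divisor, so a loop in the complement of the lines acts on the universal cover of every $Y_n$. We apply this to a loop that encircles a segment joining two sides of a chamber. If the two sides meet at a double or triple point $Q$, the loop can be slid to $Q$ through the upper half-plane, and also through the lower one. Unless $Q$ is a vertex of the chamber, the two motions give two different isolated fixed points of one automorphism of finite order. This cannot happen on a contractible complex surface.

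Pushing real paths into the two half-planes is a standard device for complexified arrangements \cite{Sal}, and the resulting annulus is a relative of the matching cycles of Donaldson and Seidel \cite{Sei}. The use of Smith theory on the universal cover of an aspherical manifold is classical \cite{CR}.

Let $\cR_m$ be the arrangement formed by the $m$ sides of a regular $m$-gon and its $m$ axes of symmetry. Thus $\cR_3$ is the complete quadrangle, which consists of the six lines joining four general points. The \emph{non-Fano arrangement} is given by
\begin{equation}\label{eq:nonfano}
xyz(x+y+z)(x+y-z)(x-y+z)(x-y-z)=0.
\end{equation}

\begin{customthm}{B}[Theorems \ref{thm:triple}, \ref{thm:one.point} and \ref{thm:rigid}]\label{thm:B}
Let $\cL$ be a real arrangement.
\begin{enumerate}[\upshape (a)]
\item If $\cL$ has only double and triple points, then some $Y_n(\cL)$ is aspherical if and only if $\cL$ is the complete quadrangle or the non-Fano arrangement.
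\item If $\cL$ has at most one point of multiplicity at least four and some $Y_n(\cL)$ is aspherical, then $\cL$ is simplicial. If moreover the number of lines exceeds an absolute constant, then $\cL$ is one of the $\cR_m$.
\item If $\cL$ is obtained from $\cR_m$, with $m\geq 6$, by deleting a side, then $\cL$ is rigid and has aspherical complement, but no $Y_n(\cL)$ is aspherical.
\end{enumerate}
\end{customthm}

This falls short of a full solution of problem (1). We do not treat non-real arrangements, we do not claim that the condition in Theorem \ref{thm:A} is sufficient, and we do not decide the case of $\cR_m$ for $m\geq 4$.

\subsection*{Outline}

Section \ref{sec:kummer} recalls the local structure of $Y_n$ and proves the fixed point lemma. Theorem \ref{thm:A} is proved in Section \ref{sec:chambers}. In Section \ref{sec:classification} we combine it with results on ordinary lines, and with a branched cover of a ball quotient, to obtain Theorem \ref{thm:B}.

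\subsection*{Notations and conventions}

An \emph{arrangement} is a finite set of lines in $\bP^2=\bP^2(\bC)$, not all through one point, considered up to projective equivalence. Its complement is denoted by $U$. The \emph{multiplicity} of a point is the number of lines through it, a \emph{singular point} is one of multiplicity at least two, and $t_r$ is the number of points of multiplicity $r$. An arrangement is \emph{rigid} if all nearby complex arrangements with the same incidences are projectively equivalent to it.

An arrangement is \emph{real} if its lines have real equations. It then cuts $\bP^2(\bR)$ into convex polygons, called \emph{chambers}, and it is \emph{simplicial} if they are all triangles. The singular points cut the real part of each line into \emph{edges}. Every line contains at least two singular points, so every edge has two distinct endpoints.

\section{Kummer covers and fixed points}\label{sec:kummer}

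\subsection{Local models}\label{sec:local}

Let $S\to\bP^2$ be the blowup of the points of multiplicity at least three, and let $D\subseteq S$ be the reduced total transform of $\cL$. It is a simple normal crossings divisor with complement $U$. The surface $Y_n$ is the normalization of $S$ in the field generated by the functions $(\lambda/\lambda')^{1/n}$, where $\lambda$ and $\lambda'$ run over linear forms defining the lines of $\cL$.

We use the following facts from \cite{Hir} (see also \cite{BHH}). The surface $Y_n$ is smooth and projective. The map $Y_n\to S$ is Galois, \'etale over $U$, and ramified with index $n$ along each component of $D$. If $B\subseteq S$ is a bidisc with coordinates $(\xi,\eta)$ such that $D\cap B=\{\xi\eta=0\}$, then each component of the preimage of $B$ is a bidisc, mapping to $B$ by
\begin{equation}\label{eq:local}
(s,t)\longmapsto(\xi,\eta)=(s^n,t^n).
\end{equation}
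In other words, the quotient stack of $Y_n$ by the Galois group is the $n$-th root stack of $S$ along the components of $D$. This is the point of view of \cite{Eys}.

Let $\widetilde Y$ be the universal cover of $Y_n$, and $\Gamma$ the group of all lifts to $\widetilde Y$ of elements of the Galois group. It acts holomorphically, and over $U$ the map $\widetilde Y\to S$ is a Galois covering with group $\Gamma$. Since bidiscs are simply connected, the description (\ref{eq:local}) also holds for $\widetilde Y$.

\begin{definition}
A \emph{corner loop} is a loop in $B\setminus D$, with $B$ as above, along which both $\xi$ and $\eta$ have winding number $\pm1$.
\end{definition}

Lift a corner loop to a path in $\widetilde Y$, and let $g\in\Gamma$ send its initial point to its final point. Then $g$ preserves the bidisc over $B$ that contains the path, and acts on it by
\begin{equation}\label{eq:rotation}
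(s,t)\longmapsto(\zeta^{\pm1}s,\zeta^{\pm1}t),\qquad \zeta=e^{2\pi i/n}.
\end{equation}
In particular $g$ has order $n$, and the centre of that bidisc is an isolated fixed point of $g$.

\begin{remark}\label{rmk:rational}
An aspherical smooth projective surface contains no rational curve, because such a curve would give a sphere with nonzero homology class. If a line of $\cL$ has only two singular points, the curves above it in $Y_n$ are covers of $\bP^1$ branched at two points, hence rational. So $Y_n$ is not aspherical in that case. This applies whenever all lines but one are concurrent.
\end{remark}

\subsection{Fixed points}

Smith's theorem says that if a group of prime order $p$ acts smoothly on a contractible manifold, then its fixed locus has the $\bF_p$-homology of a point \cite[Chapter III]{Bre}. For holomorphic actions on surfaces this has a consequence for arbitrary finite order.

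\begin{lemma}\label{lemma:smith}
Let $g$ be a holomorphic automorphism of finite order of a contractible smooth complex surface. If $g$ has an isolated fixed point, then it has no other fixed point.
\end{lemma}

\begin{proof}
Let $g'$ be a power of $g$ of prime order $p$, and let $F$ be its fixed locus. It is a $g$-invariant complex submanifold of dimension at most one that contains all fixed points of $g$. By Smith's theorem it is connected. If it is a point, we are done.

Otherwise $F$ is a Riemann surface with $H_1(F,\bF_p)=H_2(F,\bF_p)=0$. It is therefore non-compact, and its fundamental group, being free, is trivial. So $F$ is isomorphic to the disc or to $\bC$. Since $g$ has an isolated fixed point, it acts nontrivially on $F$. A nontrivial automorphism of the disc or of $\bC$ has at most one fixed point.
\end{proof}

\section{The restriction on chambers}\label{sec:chambers}

From now on $\cL$ is real. The property of real lines that we need is that a non-real point of $\bP^2$ lies on at most one of them.

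\subsection{Segments across a pencil}

We first prove a statement about singular points of any multiplicity.

\begin{proposition}\label{prop:segment}
Let $Q$ be a singular point of multiplicity $m$, and set $j=\max(2,m-1)$. Let $I$ be a closed real segment on a real line $M$ that does not pass through $Q$. Assume that exactly $j$ lines of $\cL$ meet $I$, that they all pass through $Q$, and that both endpoints of $I$ lie on lines of $\cL$. Let $p$ be an endpoint of $I$, lying on $\ell\in\cL$.

If $Y_n$ is aspherical for some $n\geq2$, then $Q$ is an endpoint of the edge of $\ell$ that contains $p$.
\end{proposition}

\begin{proof}
The point $p$ is not singular, since $p\neq Q$ and every line of $\cL$ through $p$ passes through $Q$. Let $R$ and $R'$ be the endpoints of the edge containing $p$, and suppose that both differ from $Q$. We will construct an element of $\Gamma$ with two isolated fixed points.

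\smallskip
\emph{Step 1: coordinates.} If $m\geq3$, let $P$ be the intersection of $M$ with the unique line of $\cL$ through $Q$ that misses $I$. If $m=2$, let $P$ be any real point of $M\setminus I$. Choose real affine coordinates $(x,y)$ such that $P$ is the point at infinity of the vertical lines, $Q=(0,0)$, and $M=\{x=1\}$. The lines that meet $I$ are $y=a_ix$ for real numbers $a_1<\dots<a_j$, and $I=\{1\}\times[a_1,a_j]$. Changing the sign of $y$ if needed, we may assume that $\ell$ is $y=a_1x$. If $m\geq3$, the remaining line through $Q$ is $x=0$.

Put $u=y/x$, and fix $\rho>2\max_i|a_i|$. Let $N\subseteq\bP^2$ be a small ball about $Q$ meeting only those lines of $\cL$ that pass through $Q$. Define
$$
(\xi,\eta)=
\begin{cases}
(y-a_1x,\ y-a_2x) & \text{if } m=2,\\
(x/y,\ y) & \text{if } m\geq3.
\end{cases}
$$
These are coordinates on $S$, centred at a node of $D$ over $Q$. If $m=2$, let $B$ be a small bidisc in these coordinates. If $m\geq3$, let $B=\{|\xi|<2/\rho,\ |\eta|<r\}$ with $r$ small. In both cases $B$ maps into $N$, and $D\cap B=\{\xi\eta=0\}$.

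Choose $\varepsilon>0$ so small that the set $\{(x,ux):|x|\leq\varepsilon,\ |u|\leq\rho\}$ lies in $N$, and that its subset $\{|x|=\varepsilon,\ |u|=\rho\}$ lies in $B$. For fixed $x$ with $|x|=\varepsilon$, the circle $|u|=\rho$ is then a corner loop. The winding numbers of $(\xi,\eta)$ along it are $(1,1)$ if $m=2$, and $(-1,1)$ if $m\geq3$.

\smallskip
\emph{Step 2: an annulus between two corner loops.} Let $\gamma$ be the circle in the $x$-plane with diameter $[0,1]$, and let $\gamma_\varepsilon$ be the closed arc of $\gamma$ where $|x|\geq\varepsilon$. We claim that the compact set
$$
\{(x,ux): x\in\gamma_\varepsilon,\ u\in[a_1,a_j]\}
$$
meets no line of $\cL$ other than the lines $y=a_ix$. For $x=1$ this is the assumption on $I$. Every other $x\in\gamma_\varepsilon$ is non-real, so the only real line through $(x,ux)$ is the line of slope $u$ through $Q$. That line meets $I$, so it belongs to $\cL$ only if $u$ is one of the $a_i$. This proves the claim.

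By compactness there is a closed convex neighbourhood $K\subseteq\{|u|<\rho\}$ of $[a_1,a_j]$ in $\bC$ such that
$$
W=\{(x,ux):x\in\gamma_\varepsilon,\ u\in K\}
$$
also meets only the lines $y=a_ix$. The subset of $W$ where $u\in\partial K$ is an annulus in $U$. At each of the two ends of $\gamma_\varepsilon$, prolong this annulus by keeping $x$ fixed and expanding $\partial K$ to the circle $|u|=\rho$. The prolongations lie in $N\cap U$. We obtain a map
$$
A\colon S^1\times[0,1]\longrightarrow U
$$
whose two boundary loops are corner loops in $B$. We parametrize it so that the path $\beta=A(1,\cdot)$ has constant coordinate $u=u_0\in\partial K$ while $x$ runs along $\gamma_\varepsilon$.

Lift $\beta$ to a path $\widetilde\beta$ in $\widetilde Y$. For each $\tau\in[0,1]$, the lift of the loop $A(\cdot,\tau)$ starting at $\widetilde\beta(\tau)$ determines an element of $\Gamma$. By homotopy lifting this element does not depend on $\tau$; call it $g$. Let $B_0$ and $B_1$ be the components of the preimage of $B$ that contain $\widetilde\beta(0)$ and $\widetilde\beta(1)$. By (\ref{eq:rotation}), the element $g$ has order $n$, and the centres of $B_0$ and $B_1$ are isolated fixed points of $g$.

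\smallskip
\emph{Step 3: the two fixed points differ.} Choose lines of $\cL$ other than $\ell$ through $R$ and $R'$, with equations $\lambda$ and $\lambda'$. Neither passes through $Q$. Hence $f=\lambda/\lambda'$ has no zeros or poles on $W\cup N$.

Close up $\beta$ by a path in $B\setminus D$, obtaining a loop $\overline\beta$. Move $u_0$ to $a_1$ inside $K$. Since $N$ is simply connected, this shows that $\overline\beta$ is homotopic in $W\cup N$ to the circle $\{(x,a_1x):x\in\gamma\}$ in $\ell$. This circle crosses $\ell(\bR)$ exactly at $p$ and $Q$. The point $p$ is interior to the edge with endpoints $R,R'$, and $Q$ is outside that edge, so the circle separates $R$ from $R'$ in $\ell$. The restriction of $f$ to $\ell$ has divisor $R-R'$. Therefore $f$ has winding number $\pm1$ along $\overline\beta$.

By the definition of $Y_n$, there is a meromorphic function $h$ on $\widetilde Y$ with $h^n=f$. On $B_0$ and on $B_1$ it is the pullback of a holomorphic branch of $f^{1/n}$ on $B$. The second branch is the continuation of the first along $\overline\beta$, so the two differ by the factor $\zeta^{\pm1}\neq1$. Thus $B_0\neq B_1$. The automorphism $g$ has two distinct isolated fixed points, and Lemma \ref{lemma:smith} shows that $\widetilde Y$ is not contractible.
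\end{proof}

\subsection{Sides of a chamber}

For double and triple points, a segment across a single chamber satisfies the hypotheses of the proposition.

\begin{theorem}\label{thm:chambers}
Let $\cL$ be a real arrangement such that $Y_n$ is aspherical for some $n\geq2$. Then the lines supporting two non-adjacent edges of a chamber meet at a point of multiplicity at least four.
\end{theorem}

\begin{proof}
Let $\ell$ and $\ell'$ support distinct edges $e$ and $e'$ of a closed chamber $C$, and assume that $Q=\ell\cap\ell'$ has multiplicity two or three. Join interior points of $e$ and $e'$ by a segment $I$ inside $C$. Only $\ell$ and $\ell'$ meet $I$, and the line spanned by $I$ does not contain $Q$. Proposition \ref{prop:segment}, with $j=2$, shows that $Q\in e$. Then $Q\in C\cap\ell'=e'$ as well, so the two edges are adjacent.
\end{proof}

\begin{corollary}\label{cor:simplicial}
If in addition $\cL$ has at most one point of multiplicity at least four, then $\cL$ is simplicial.
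\end{corollary}

\begin{proof}
Suppose that a chamber has at least four edges, and let $\ell_1,\dots,\ell_4$ support four consecutive ones. By Theorem \ref{thm:chambers}, both $\ell_1\cap\ell_3$ and $\ell_2\cap\ell_4$ have multiplicity at least four. These points are distinct. Indeed, a chamber lies in one sector of the lines through any given point, so at most two of those lines support its edges.
\end{proof}

\section{Arrangements with few points of high multiplicity}\label{sec:classification}

Let $k$ be the number of lines of $\cL$. Euler's formula for $\bP^2(\bR)$ gives Melchior's identity \cite{Mel}, which for a simplicial arrangement reads
\begin{equation}\label{eq:melchior}
t_2=3+\sum_{r\geq4}(r-3)t_r.
\end{equation}
We will also use two theorems on ordinary lines, stated in dual form.
\begin{itemize}
\item Every real arrangement satisfies $t_2\geq 3k/7$ (Kelly--Moser \cite{KM}).
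\item There is a constant $k_0$ such that every real arrangement with $k\geq k_0$ satisfies $t_2\geq k/2$, with equality only for $\cR_{k/2}$ (Green--Tao \cite[Theorem 2.2]{GT}).
\end{itemize}

\subsection{The case of double and triple points}

Hirzebruch proved that the surface $Y_5$ of the complete quadrangle is a ball quotient \cite{Hir}, so it is aspherical. We derive the non-Fano case from this one, using the following known result.

\begin{theorem}[{\cite[4.4]{Gro}; see also \cite{Zhe}}]\label{thm:gromov}
Let $Z$ be a smooth compact quotient of the complex $2$-ball. Let $\Delta\subseteq Z$ be a normal crossings divisor whose branches are totally geodesic and cross orthogonally. If $Z'\to Z$ is a finite map from a smooth connected surface that is \'etale outside $\Delta$, then $Z'$ is aspherical.
\end{theorem}

Locally such a map has the form $(s,t)\mapsto(s^a,t^b)$, in coordinates on the ball. It is a composite of two covers branched along convex subsets, so the induced length metric on $Z'$ is locally $\mathrm{CAT}(0)$.

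\begin{proposition}\label{prop:nonfano}
If $\cL$ is the non-Fano arrangement and $10$ divides $n$, then $Y_n(\cL)$ is aspherical.
\end{proposition}

\begin{proof}
Let $X$ be the blowup of $\bP^1\times\bP^1$ at $(0,0)$, $(1,1)$ and $(\infty,\infty)$. This is the del Pezzo surface of degree five. Its ten lines are the three exceptional curves and the strict transforms of the diagonal and of the six fibres through the three points. With these ten curves, $X$ is the pair $(S,D)$ of the complete quadrangle. Let $Z\to X$ be the associated ball quotient of exponent five, and $\Delta\subseteq Z$ the reduced preimage of the ten lines. The components of $\Delta$ are fixed curves of isometries, so they are totally geodesic. They cross orthogonally, because at a crossing point their tangent lines are distinct eigenspaces of an isometry.

Let $T$ be the quotient of $X$ by the exchange of the two factors. It is normal, and maps birationally to $\mathrm{Sym}^2\bP^1=\bP^2$. The ten lines map to seven curves of $T$: the strict transforms of a conic and of three of its tangents, and three exceptional curves. The map $Z\to T$ is \'etale outside these curves. Its ramification index is $10$ over the conic and $5$ over the other six.

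Now let $S$ be the blowup of the six triple points of (\ref{eq:nonfano}). The group $G=(\bZ/2)^2$ of sign changes acts on $S$, and we claim that $S/G\cong T$. The quotient map $(x:y:z)\mapsto(x^2:y^2:z^2)$ sends the four lines $x\pm y\pm z=0$ onto a conic, and the coordinate lines onto three of its tangents. A conic with three tangents is projectively unique. So $S/G$ and $T$ are normal projective modifications of the same plane, each with one exceptional curve over each point of tangency. It suffices to check that the corresponding valuations agree.

Near $(0:1:1)$, set $z=1$. The quotient plane has local coordinates $(y-1,x^2)$, with tangent line $x^2=0$. The exceptional curve of $S$ induces the monomial valuation with weights $(1,2)$. Near the image of $(0,0)\in\bP^1\times\bP^1$, the symmetric square has local coordinates $(u+v,uv)$, with tangent line $uv=0$. The exceptional curve of $X$ again induces the monomial valuation with weights $(1,2)$. Such a valuation is determined by the point and by the curve on which the coordinate of weight two vanishes. The other two points of tangency are symmetric, and the claim follows.

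The finite map $Y_n\to S\to T$ is \'etale outside the seven curves, and its ramification indices over all of them are multiples of $n$. Let $Z'$ be the normalization of $T$ in a compositum of the function fields of $Y_n$ and $Z$. Since $10$ divides $n$, Abhyankar's lemma shows that $Z'\to Y_n$ is unramified in codimension one. By purity of the branch locus it is \'etale, so $Z'$ is smooth. The map $Z'\to Z$ is finite, and \'etale outside $\Delta$. By Theorem \ref{thm:gromov} the surface $Z'$ is aspherical, and hence so is $Y_n$.
\end{proof}

\begin{theorem}\label{thm:triple}
A real arrangement with only double and triple points has an aspherical Hirzebruch--Kummer surface if and only if it is the complete quadrangle or the non-Fano arrangement.
\end{theorem}

\begin{proof}
We have seen that both arrangements have one. Conversely, assume that some $Y_n(\cL)$ is aspherical. Corollary \ref{cor:simplicial} and (\ref{eq:melchior}) give $t_2=3$, so $k\leq7$ by the Kelly--Moser bound. Counting pairs of lines gives $\binom k2=3+3t_3$, and hence $k\in\{3,4,6,7\}$. For $k=3$ and $k=4$, all lines but one are concurrent, which Remark \ref{rmk:rational} excludes.

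If $k=6$, then $t_3=4$. Each line meets five others, so it contains an odd number of double points. As $t_2=3$, this number is one. Each line therefore joins two of the four triple points, and $\cL$ is the complete quadrangle.

If $k=7$, then $t_3=6$ and each line contains an even number of double points. So some line contains two double points and two triple points. Deleting it leaves six lines with four triple points, which form a complete quadrangle by the previous count. The deleted line joins two of the three double points of this quadrangle. This determines $\cL$ up to projective equivalence, and (\ref{eq:nonfano}) is such an arrangement.
\end{proof}

\subsection{One point of higher multiplicity}

The arrangement $\cR_m$ has a point of multiplicity $m$ at the centre of the polygon. Any two sides meet on an axis, possibly at infinity, and no three sides are concurrent. So all other singular points are double or triple.

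\begin{theorem}\label{thm:one.point}
Let $\cL$ be a real arrangement of $k$ lines with at most one point of multiplicity at least four, and assume that some $Y_n(\cL)$ is aspherical. Then $\cL$ is simplicial. If $k\geq\max(k_0,8)$, then $k$ is even and $\cL=\cR_{k/2}$.
\end{theorem}

\begin{proof}
The first assertion is Corollary \ref{cor:simplicial}. If $k\geq8$, Theorem \ref{thm:triple} shows that there is a point $P$ of multiplicity $r\geq4$, and then (\ref{eq:melchior}) gives $t_2=r$. The number $s=k-r$ of lines missing $P$ is at least two, by Remark \ref{rmk:rational}.

Each of these $s$ lines meets the lines through $P$ in $r$ distinct points. At most $s-1$ of those points lie on a further line. Consequently
$$
r=t_2\geq s(r-s+1),
$$
that is, $r(s-1)\leq s(s-1)$. So $r\leq s$ and $t_2\leq k/2$. The theorem of Green and Tao concludes the proof.
\end{proof}

\subsection{Rigid arrangements with aspherical complement}

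Finally we answer question (2) of the introduction.

\begin{theorem}\label{thm:rigid}
Let $m\geq6$, and let $\cL$ be obtained from $\cR_m$ by deleting a side. Then $\cL$ is rigid and its complement is aspherical, but $Y_n(\cL)$ is not aspherical for any $n\geq2$.
\end{theorem}

\begin{proof}
All singular points lie on the axes. Projection from the centre therefore makes $U$ a fibre bundle over $\bP^1$ minus $m$ points, with fibre $\bC$ minus $m-1$ points. So $U$ is aspherical.

Each of the $m-1$ sides meets the axes in $m$ points, exactly $m-2$ of which are triple. Hence $t_2=2(m-1)$, whereas the right hand side of (\ref{eq:melchior}) equals $m$. So $\cL$ is not simplicial, and by Corollary \ref{cor:simplicial} no $Y_n(\cL)$ is aspherical.

To prove rigidity, take a nearby complex arrangement with the same incidences. Dualize it so that the point of multiplicity $m$ becomes the line at infinity. The sides become points $p_0,\dots,p_{m-2}\in\bC^2$, close to consecutive vertices of a regular $m$-gon. The incidences say that the chords $p_ap_b$ and $p_cp_d$ are parallel whenever $a+b\equiv c+d\pmod m$.

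For $\theta\in\bC$ near $2\pi/m$, set $q_j(\theta)=(\cos j\theta,\sin j\theta)$. The chord $q_aq_b$ has direction
$$
\bigl(-\sin\tfrac{(a+b)\theta}{2},\ \cos\tfrac{(a+b)\theta}{2}\bigr),
$$
and $q_3-q_0=(1+2\cos\theta)(q_2-q_1)$. Since $p_0p_3$ is parallel to $p_1p_2$, we can choose $\theta$ and an affine transformation so that $p_j=q_j(\theta)$ for $j\leq3$. For $j\geq4$, the point $p_j$ is the unique intersection of the line through $p_{j-3}$ parallel to $p_{j-1}p_{j-2}$ with the line through $p_{j-4}$ parallel to $p_{j-1}p_{j-3}$. The same holds for the $q_j(\theta)$, so $p_j=q_j(\theta)$ for all $j$.

As $m\geq6$, the points $p_3$ and $p_{m-2}$ are distinct, and $p_3p_{m-2}$ is parallel to $p_0p_1$. This gives $\sin(m\theta/2)=0$, and hence $\theta=2\pi/m$. The points dual to the axes are the directions of the chords, so they are determined as well.
\end{proof}

\begin{remark}
For $n\geq3$ these surfaces contain no rational curves, so Remark \ref{rmk:rational} does not account for them. Projection from the centre lifts to a map from $Y_n$ to a Galois cover of $\bP^1$ with $m$ branch points of index $n$. Each component of a fibre of this map is a Galois cover of $\bP^1$ with at least three branch points of index $n$. All these curves have positive genus by the Riemann--Hurwitz formula.
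\end{remark}

\end{document}
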